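\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newcommand{\eps}{\varepsilon}

\title{Lombardi Drawings via Ideal Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A plane Lombardi drawing shows a graph with non-crossing circular arcs that are equally spaced around every vertex. We consider arbitrary plane graphs with arbitrary prescribed angles, and characterize those that can be drawn with circular arcs satisfying the Gabriel condition, which says that the disk spanned by an edge contains no other vertex. The criterion is a cut condition that can be tested in polynomial time.

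We derive three consequences. First, every 3-connected planar graph of maximum degree five has a plane Lombardi drawing, and five is best possible. Second, every planar graph has a plane smooth 2-Lombardi drawing, which settles a problem of Duncan et al. Third, a prime knot or link diagram has a Lombardi drawing with the Gabriel condition if and only if it avoids a single configuration of four edges.
\end{abstract}

\section{Introduction}

An \emph{arc drawing} of a plane graph represents its vertices by distinct points and its edges by non-crossing circular arcs, and respects the embedding. Line segments count as arcs. The drawing is a \emph{plane Lombardi drawing} if all angles at every vertex $v$ equal $2\pi/\deg(v)$. In a \emph{smooth $k$-Lombardi drawing}, an edge may instead consist of up to $k$ arcs joined with common tangents.

A knot or link diagram is a 4-regular plane multigraph, and its Lombardi drawings show smooth strands crossing at right angles. Kindermann, Kobourov, L\"offler, N\"ollenburg, Schulz, and Vogtenhuber~\cite{knots} found many diagrams that have such a drawing and some that do not. They asked for a characterization, for the complexity of recognition, and for the least number of edges that need two arcs. Behind these questions lies a more basic one: which plane graphs can be drawn with circular arcs that meet at given angles?

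We answer this question for drawings in which vertices keep away from edges. Let $a$ be an arc with ends $u\ne v$. The circle through $u$ and $v$ that is orthogonal to $a$ bounds two closed disks on the sphere; let $D(a)$ be the one containing $a$. We call $a$ a \emph{Gabriel arc} if $D(a)$ contains no vertex other than $u$ and $v$. A \emph{Gabriel drawing} is an arc drawing in which all edges are Gabriel arcs. For a segment, $D(a)$ is the disk with diameter $a$, so this is the M\"obius-invariant form of the condition of Gabriel and Sokal~\cite{gabriel}.

\paragraph{Lombardi drawings.}
The style is due to Duncan et al.~\cite{lombardi}. Plane Lombardi drawings are known for some tree-like classes, such as Halin graphs~\cite{lombardi}, outerpaths~\cite{polyarc}, and cacti~\cite{cacti}. Beyond these, the main tool has been circle packing. Eppstein~\cite{eppstein} used it, together with hyperbolic geometry, to draw all planar graphs of maximum degree three and the medial graphs of polyhedral (simple, planar, 3-connected) graphs. Kindermann et al.~\cite{knots} extended this to the medial graphs of simple plane graphs, and hence to all 4-regular polyhedral graphs. On the negative side, there are counterexamples that are biconnected and 4-regular~\cite{eppstein}, and polyhedral of maximum degree six~\cite{lombardi}. If crossings are allowed and the rotation system is fixed, recognition is $\exists\mathbb R$-complete~\cite{jungeblut}.

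Every planar graph has a plane smooth 3-Lombardi drawing, and Duncan et al.~\cite{polyarc} asked which planar graphs can be drawn smoothly with two arcs per edge. Two arcs were known to suffice for subcubic graphs~\cite{polyarc} and for link diagrams~\cite{knots}.

\paragraph{Ideal polyhedra and edge splitting.}
We replace circle packing by Rivin's theorem on the dihedral angles of ideal hyperbolic polyhedra~\cite{rivin}, which Dillencourt and Smith~\cite{ds} applied to Delaunay realizability. The edges are drawn in crescents that belong to the edges of such a polyhedron. These crescents are familiar from the decomposition of M\"obius structures by Thurston and by Kulkarni and Pinkall~\cite{kp}. We find the polyhedron by splitting off edges in the manner of Lov\'asz~\cite{lovasz}; a planar version of his theorem is due to Nagamochi and Eades~\cite{ne}. Rivin's theorem requires strict inequalities, which splitting does not preserve. We restore them using the circular structure of crossing minimum cuts~\cite{dkl}. The versions of these tools that we need are proved below, except for Rivin's theorem.

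\paragraph{Contributions.}
After some preparation in Section~\ref{sec:general}, we characterize in Section~\ref{sec:main} the plane graphs with prescribed angles that have a Gabriel drawing. In Section~\ref{sec:poly} we show that a planar graph has a plane Lombardi drawing whenever its maximum degree is less than twice its connectivity. This determines the exact degree threshold for polyhedral graphs. In Section~\ref{sec:two} we show that two smoothly joined arcs per edge suffice for every plane graph and every choice of angles. In Section~\ref{sec:knots} we answer the three questions of~\cite{knots} for Gabriel drawings of prime diagrams. Without the Gabriel condition, we settle them only for diagrams that avoid the four-edge configuration described there.

\section{General Observations}\label{sec:general}

We draw on the sphere. Stereographic projection from a point of the outer face then gives a drawing in the plane with the same angles.

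Unless stated otherwise, $G=(V,E)$ is a connected plane multigraph with $n\ge3$ vertices, no loops, and face set $F$. A \emph{corner} is a sector between consecutive edges at a vertex, and a \emph{lens} is a face bounded by two parallel edges. An \emph{angle assignment} $\alpha$ gives every corner a positive angle so that the angles around each vertex sum to $2\pi$. For $S\subseteq V$ let $\bar S=V\setminus S$, and let $\alpha(f,S)$ be the sum of the angles of the face $f$ at vertices of $S$. We call $S$ \emph{nontrivial} if $|S|\ge2$ and $|\bar S|\ge 2$. Our characterization uses two conditions.
\begin{itemize}
\item[(A)] The two angles of every lens are equal. For every other face $f$ and every vertex $v$, we have $\alpha(f,\{v\})<\alpha(f,V\setminus\{v\})$.
\item[(B)] For every nontrivial set $S$, we have $\sum_{f\in F}\min\{\alpha(f,S),\alpha(f,\bar S)\}>2\pi$.
\end{itemize}

The \emph{radial graph} has node set $V\cup F$ and one edge for every corner, joining its vertex to its face and weighted by its angle. A set $X\subseteq V\cup F$ \emph{cuts} a corner if it contains exactly one end of this edge. Let $d(X)$ be the total weight of the cut corners. With $S=X\cap V$ we have
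\begin{equation}\label{eq:d}
d(X)=\sum_{f\notin X}\alpha(f,S)+\sum_{f\in X}\alpha(f,\bar S)
=2\pi|S|+\sum_{f\in X}\bigl(\alpha(f,\bar S)-\alpha(f,S)\bigr).
\end{equation}
The two expressions give the two parts of the following property.

\begin{property}\label{prop:radial}
Condition (B) holds if and only if $d(X)>2\pi$ whenever $X\cap V$ is nontrivial. If (A) holds and $|X\cap V|=1$, then $d(X)\ge2\pi$, with equality only if every face in $X$ is a lens.
\end{property}

Regard the unit ball as the Klein model of hyperbolic space. A convex polyhedron inscribed in the unit sphere is then an \emph{ideal polyhedron}. We write $\theta(uv)$ for its exterior hyperbolic dihedral angle at the edge $uv$.

\begin{property}[Rivin~\cite{rivin}; see also~\cite{bs}]\label{prop:rivin}
Let $H$ be a polyhedral graph with edge weights in $(0,\pi)$. There is an ideal polyhedron with graph $H$ and these exterior dihedral angles if and only if the weights at every vertex sum to $2\pi$, and the weights of the edges leaving any nontrivial vertex set sum to more than $2\pi$.
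\end{property}

The theorem is usually stated for inclusion-minimal cuts only. The two forms are equivalent, since every cut is a disjoint union of minimal cuts.

Now let $V$ be a set of at least three points on the sphere, and let $P$ be its convex hull. If $V$ lies on a circle, then $P$ is a polygon, and we set $\theta=\pi$ on its edges.

\begin{lemma}\label{lem:crescent}
The Gabriel arcs of $V$ have the following properties.
\begin{enumerate}
\item[(i)] There is a Gabriel arc from $u$ to $v$ if and only if $uv$ is an edge of $P$. These arcs sweep out an open region between two arcs from $u$ to $v$ that meet at angle $\theta(uv)$. We call it the \emph{crescent} of $uv$.
\item[(ii)] The crescents at a point $v\in V$ fill the full angle around $v$, without gaps or overlaps.
\item[(iii)] Distinct Gabriel arcs meet only in common ends.
\end{enumerate}
\end{lemma}

\begin{proof}
Send $v$ to infinity, and let $Q$ be the Euclidean convex hull of the other points. In the upper half-space model, $P$ agrees near $v$ with the vertical prism over $Q$. So the edges of $P$ at $v$ correspond to the extreme points of $Q$, and the values of $\theta$ are the exterior angles of $Q$. An arc $a$ from $u$ to $v$ is now a ray, and $D(a)$ is the half-plane that contains it and is bounded by the perpendicular through $u$. Thus $a$ is a Gabriel arc exactly if $u$ is an extreme point of $Q$ and $a$ lies in the open outer normal cone of $Q$ at $u$. This proves (i) and (ii).

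For (iii), let $a\neq a'$ be Gabriel arcs with disks $D$ and $D'$. Apart from its ends, each arc lies in the interior of its disk, which contains no point of $V$. So we may assume that the interiors of $D$ and $D'$ meet. If the boundary circles do not cross, then one of them lies in the other disk, say $\partial D\subseteq D'$. The ends of $a$ must then be the ends of $a'$. The circles share two points without crossing, so $D=D'$ and $a=a'$, a contradiction.

Hence the circles cross. Move the crossing points to $0$ and $\infty$ so that $D=\{0\le\arg z\le\pi\}$ and $D'=\{\varphi\le\arg z\le\varphi+\pi\}$ with $0<\varphi<\pi$. The ends of $a$ avoid the interior of $D'$, so they lie on the closed ray $\arg z=0$. As $a$ is orthogonal to $\partial D$, it lies in the sector $0\le\arg z\le\pi/2$. Likewise, $a'$ lies in the sector $\varphi+\pi/2\le\arg z\le\varphi+\pi$. These sectors share only $0$ and $\infty$, which are not interior points of the arcs.
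\end{proof}

\section{Arc Drawings via Ideal Polyhedra}\label{sec:main}

This section is devoted to the main result.

\begin{theorem}\label{thm:main}
Let $G$ be a connected plane multigraph with at least three vertices and no loops, and let $\alpha$ be an angle assignment. Then $G$ has a Gabriel drawing with angles $\alpha$ if and only if (A) and (B) hold.
\end{theorem}

By Lemma~\ref{lem:crescent}, the edges of a Gabriel drawing cut the crescents into slices, and every corner is filled by slices. We describe this structure combinatorially.

View each face as a disk with its corners in order on the boundary. A \emph{chord} is a segment in this disk that joins two corners at different vertices. A \emph{rail} is a chord between consecutive corners, so every edge has one rail on each side. (The only chord of a lens is a rail of both its edges.) A \emph{filling} is a set of non-crossing chords with positive weights such that it contains all rails, and the chords at each corner have total weight equal to the angle of that corner.

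Let $w(S)$ be the total weight of the chords with exactly one end in $S$, and let $w(A,B)$ be the weight of the chords between disjoint sets $A$ and $B$. Let $i_f(S)$ be the weight of the chords in $f$ with both ends in $S$. Every vertex has $w(\{v\})=2\pi$. Counting chord ends in each face gives
\begin{equation}\label{eq:fill}
\sum_{f}\min\{\alpha(f,S),\alpha(f,\bar S)\}=w(S)+2\sum_f\min\{i_f(S),i_f(\bar S)\}.
\end{equation}
A filling is \emph{admissible} if $w(S)\ge2\pi$ for all $\emptyset\ne S\subsetneq V$.

\begin{lemma}\label{lem:split}
If (A) and (B) hold, then there is an admissible filling.
\end{lemma}

\begin{proof}
We gradually turn the radial graph into a filling, and let $d$ denote the cut function of the current weighted graph on $V\cup F$. Let $p$ and $q$ be corners of a face $f$ at vertices $x$ and $y$. To \emph{split} $p$ and $q$ by $t$ means to lower the weights of their radial edges by $t$ and to add weight $t$ to the chord $pq$. This lowers $d(X)$ by $2t$ if $X$ separates $f$ from both $x$ and $y$, and leaves $d(X)$ unchanged otherwise. Call $X$ \emph{proper} if it contains some but not all vertices. We maintain the invariant
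\[
d(X)\ge2\pi\quad\text{for all proper }X,
\]
which holds initially by Property~\ref{prop:radial}.

First, in every face that is not a lens, we split each pair of consecutive corners by a small $\eps>0$. Up to complement, a proper set with $d(X)=2\pi$ consists of one vertex and some lenses, so it is not affected. Hence the invariant holds if $\eps$ is small enough.

Call a corner \emph{active} if its radial edge still has positive weight. Two corners of $f$, at $x$ and $y$, are \emph{blocked} by a proper set $X$ if $d(X)=2\pi$, $x,y\in X$, and $f\notin X$. As long as some face has two active corners that are consecutive among its active corners and are not blocked, we split them by the largest amount that keeps the invariant and leaves all weights nonnegative. Afterwards one of them is inactive or the pair is blocked. Both states are permanent, so the process ends.

Two corners at the same vertex $v$ are blocked by $\{v\}$, so no loop arises. When a chord is created, all other active corners of its face lie on one side of it, so no later chord crosses it.

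It remains to show that no active corner is left. Suppose that $f$ has one. Consider the proper sets $X$ with $d(X)=2\pi$ and $f\notin X$ that contain the vertex of some active corner of $f$. A single vertex is such a set. Choose one for which $X\cap V$ is maximal. It cannot contain the vertices of all active corners of $f$, since then $d(X\cup\{f\})<2\pi$. So there are consecutive active corners $p$ and $q$ at vertices $x\in X$ and $y\notin X$, and they are blocked by some set $Y$.

The set $Y\setminus X$ contains $y$, and by maximality $X\setminus Y$ also contains a vertex. Neither set contains $x$, so both are proper. Let $z$ be the weight between $X\cap Y$ and the complement of $X\cup Y$. It includes the radial edge of $p$, so $z>0$. This gives the contradiction
\[
4\pi=d(X)+d(Y)=d(X\setminus Y)+d(Y\setminus X)+2z>4\pi .
\]
Thus all weight has moved to chords, including the chord of every lens, and the invariant says that the filling is admissible.
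\end{proof}

In an admissible filling, a set $S$ is \emph{tight} if $w(S)=2\pi$. The filling is \emph{strict} if no nontrivial set is tight. It is \emph{flat} if the vertices have a cyclic order in which consecutive vertices are joined by weight $\pi$, and no other pairs are joined. For $n=3$ every filling is flat.

\begin{lemma}\label{lem:strict}
If (A) and (B) hold, then there is an admissible filling that is strict or flat.
\end{lemma}

\begin{proof}
Take an admissible filling with the fewest tight sets, and suppose that it is neither strict nor flat. Two sets $S$ and $T$ \emph{cross} if the four \emph{quadrants} $S\cap T$, $S\cap\bar T$, $\bar S\cap\bar T$, and $\bar S\cap T$ are nonempty. Let $S$ and $T$ be crossing tight sets. The identity
\[
w(S)+w(T)=w(S\cap T)+w(S\cup T)+2w(S\setminus T,T\setminus S),
\]
applied to $S,T$ and to $S,\bar T$, shows that the quadrants are tight and that opposite quadrants are not joined. It follows that consecutive quadrants are joined by weight exactly $\pi$.

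\medskip\noindent\textbf{Step 1.} \emph{Some nontrivial tight set is crossed by no tight set.}
Suppose not. A \emph{ring} is a partition $A_1,\dots,A_r$ of $V$ with $r\ge4$ in which cyclically consecutive parts are joined by weight $\pi$ and other parts are not joined. Since the filling is not strict, two tight sets cross, and their quadrants form a ring. Take a ring with $r$ maximum. As the filling is not flat, we may assume that $|A_1|\ge2$. Then $A_1$ is nontrivial and tight, so it is crossed by a tight set $T$.

Let $L=T\setminus A_1$ and $R=\bar T\setminus A_1$, so that $w(L,R)=\pi$. If a part $A_i$ meets both $L$ and $R$, then
\[
2\pi=w(A_i)\ge4\pi-2w(A_i\cap L,A_i\cap R),
\]
so its two pieces are joined by weight at least $\pi$. Hence at most one part meets both $L$ and $R$. By symmetry we may assume that $A_r\subseteq R$.

The quadrants $A_1\cap T$ and $R$ are opposite, so the weight $\pi$ between $A_r$ and $A_1$ goes entirely to $A_1\setminus T$. The remaining weight $\pi$ of the tight set $A_1\setminus T$ goes to $A_1\cap T$. So the weight between $A_1$ and $A_2$ comes entirely from $A_1\cap T$. Replacing $A_1$ by its two pieces gives a longer ring, a contradiction.

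\medskip\noindent\textbf{Step 2.} \emph{The number of tight sets can be reduced.}
Let $S$ be the set from Step~1. By (B) and~\eqref{eq:fill}, some face contains a chord with both ends in $S$ and a chord with both ends in $\bar S$. Choose such chords $\gamma_0$ and $\gamma_{m+1}$ so that the number $m$ of chords separating them is minimum. Let $\gamma_1,\dots,\gamma_m$ be the separating chords in order. By minimality, each of these has one end $s_j$ in $S$ and one end $t_j$ in $\bar S$. The chords divide the face into convex cells, and $\gamma_j$ and $\gamma_{j+1}$ bound a common cell.

For a small $\eps>0$, lower the weights of $\gamma_0$ and $\gamma_{m+1}$ by $\eps$, and those of $\gamma_1,\dots,\gamma_m$ by $2\eps$. If $m=0$, join the two ends of $\gamma_0$ to the two ends of $\gamma_1$ by two non-crossing chords of weight $\eps$. If $m\ge1$, add
\begin{itemize}
\item chords of weight $\eps$ from both ends of $\gamma_0$ to $t_1$,
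\item a chord $s_jt_{j+1}$ of weight $2\eps$ for each $1\le j<m$, and
\item chords of weight $\eps$ from $s_m$ to both ends of $\gamma_{m+1}$.
\end{itemize}
If a chord is already present, its weight is increased. The three kinds of new chords lie in the first, the intermediate, and the last of the common cells, so no crossing arises. Every corner keeps its total weight, so we again have a filling.

All added weight runs between $S$ and $\bar S$, and $w(S)$ has grown by $2\eps$. Let $T$ be any previously tight set. It does not cross $S$, so after complementing we may assume that $T\subseteq S$ or $T\subseteq\bar S$. The weight inside $T$ has not grown. Hence $w(T)=2\pi|T|-2\sum_f i_f(T)$ has not dropped. For small $\eps$, all other sets remain non-tight. The new filling is therefore admissible and has fewer tight sets, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
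\textbf{Sufficiency.}
Take a filling as in Lemma~\ref{lem:strict}, and draw its chords in their faces to obtain a plane multigraph $G^+\supseteq G$. Let $\theta(uv)$ be the total weight of the chords between $u$ and $v$, and let $H$ be the simple graph of the pairs with $\theta(uv)>0$. Because of the rails, adjacent vertices of $G$ are adjacent in $H$. If $V\setminus\{u,v\}$ is partitioned into nonempty sets $A$ and $B$ with no chord between them, then
\begin{equation}\label{eq:sep}
4\pi\le w(A)+w(B)\le4\pi-2\theta(uv).
\end{equation}

Let $uv$ be an edge of $H$. The edges of $G^+$ between $u$ and $v$ cut the sphere into regions, and by~\eqref{eq:sep} only one of these regions contains other vertices. So these edges form a \emph{bundle}, which is ordered from left to right and is consecutive around both $u$ and $v$. Within its bundle, every edge of $G$ lies between its two rails. Collapsing the bundles gives a plane embedding of $H$.

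We next place $V$ on the sphere so that its convex hull has graph $H$ and angles $\theta$. If the filling is flat, we put the vertices on a circle in their cyclic order. Otherwise it is strict and $n\ge4$. Then $4\pi-2\theta(uv)=w(\{u,v\})>2\pi$, so $\theta(uv)<\pi$ for all pairs. Moreover, $H$ is 3-connected. Indeed, if $\{u,v\}$ separated $A$ from $B$, then $A$ would be tight by~\eqref{eq:sep}, and hence a single vertex. This vertex would send weight at least $\pi$ to $u$ or to $v$, which is impossible. Property~\ref{prop:rivin} now provides the placement.

By Lemma~\ref{lem:crescent}, choosing one arc in every crescent gives a plane drawing of $H$. A cycle or a 3-connected graph has only one embedding up to reflection, so we may assume that this drawing has the embedding found above. Cut the crescent of $uv$ into slices, one for each chord of its bundle and in the same order, so that the angle of each slice is the weight of its chord. Draw every edge of $G$ as the arc that separates the slices of its two rails.

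This arc lies in the open crescent, so it is a Gabriel arc, and different edges receive different arcs. By Lemma~\ref{lem:crescent}(iii), the drawing is plane. By Lemma~\ref{lem:crescent}(ii), the slices surround each vertex without gaps, in the same order as the chords of $G^+$. So the embedding is that of $G$, and the angle of each corner is the total weight of its chords, as prescribed.

\medskip\noindent\textbf{Necessity.}
Take a Gabriel drawing with angles $\alpha$, and let $P$ be the convex hull of its vertices. The edges cut the crescents into slices. Regard each slice as a chord whose weight is its angle. By Lemma~\ref{lem:crescent} this is a filling, and $w(S)$ is the sum of $\theta$ over the edges of $P$ that leave $S$.

A lens has only one chord, so its angles are equal. For any other face $f$ and any vertex $v$,
\[
\alpha(f,V\setminus\{v\})-\alpha(f,\{v\})=2i_f(V\setminus\{v\}),
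\]
so we need a chord of $f$ that avoids $v$. If some edge of $f$ avoids $v$, we take its rail. Otherwise $f$ has at least two corners at $v$, and some closed curve through $v$ and the interior of $f$ has vertices on both sides. The graph of $P$ remains connected when $v$ is deleted. So a chord avoiding $v$ crosses this curve, and it lies in $f$. This proves (A).

If $P$ is three-dimensional, then (B) follows from~\eqref{eq:fill} and Property~\ref{prop:rivin}. Let $P$ be a polygon and let $S$ be nontrivial. Then $w(S)>2\pi$ unless $S$ is an interval of the cyclic order, in which case $w(S)=2\pi$. On one side of the circle through $V$, the $n$ crescents enclose a region that meets no edge. So the $n$ slices bordering this region lie in one face $f$. For an interval $S$ we obtain $i_f(S)>0$ and $i_f(\bar S)>0$, and (B) again follows from~\eqref{eq:fill}.
\end{proof}

\begin{corollary}
If the angles are rational multiples of $\pi$, then the existence of a Gabriel drawing can be decided in polynomial time. In particular, this holds for Lombardi angles.
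\end{corollary}

\begin{proof}
Condition (A) is checked directly. For (B), we choose two disjoint pairs of vertices in all $O(n^4)$ ways and compute a minimum cut between them in the radial graph.
\end{proof}

\section{Positive and Negative Results for Polyhedral Graphs}\label{sec:poly}

We now apply Theorem~\ref{thm:main} to the angles $2\pi/\deg(v)$.

\begin{theorem}\label{thm:degree}
Let $\kappa\ge2$, and let $G$ be a simple $\kappa$-connected plane graph of maximum degree less than $2\kappa$. Then $G$ has a plane Lombardi drawing that is also a Gabriel drawing.
\end{theorem}

\begin{proof}
Planarity gives $\kappa\le5$. Put $a=\pi/\kappa$. All degrees lie between $\kappa$ and $2\kappa-1$, so every angle is larger than $a$ and at most $2a$. Every face is a cycle of length at least three, so (A) holds. For (B), let $S=X\cap V$ be nontrivial.

\medskip\noindent\textbf{Case 1.} There are $\kappa$ pairwise disjoint edges between $S$ and $\bar S$. For each of these edges and each of its two faces, $X$ cuts one of the two corners at its ends. These $2\kappa$ corners are distinct, so $d(X)>2\kappa a=2\pi$.

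\medskip\noindent\textbf{Case 2.} There are no such edges. By K\H{o}nig's theorem, fewer than $\kappa$ vertices cover all edges between $S$ and $\bar S$. Deleting them does not disconnect $G$, so they include all of $S$ or all of $\bar S$. By symmetry, $s=|S|$ satisfies $2\le s\le\kappa-1\le4$.

Let $j_f$ be the number of vertices of $S$ on the face $f$, and put $t_f=\alpha(f,\bar S)-\alpha(f,S)$. We have $t_f>0$ if $j_f\le1$, $t_f>a-4a$ if $j_f=2$, and $t_f\ge-2aj_f$ in general. Thus
\[
t_f\ge-3a(j_f-1)\quad\text{whenever } j_f\ge2,
\]
with equality only if $f$ is a triangle with all its vertices in $S$. Let $N$ be the sum of $j_f-1$ over the faces with $j_f\ge2$. By~\eqref{eq:d}, $d(X)\ge2\kappa as-3aN$.

Since $G$ is 3-connected, two adjacent vertices share exactly two faces, and two nonadjacent vertices share at most one. If $S$ induces $m$ edges, this gives $\sum_f\binom{j_f}{2}\le\binom s2+m$. Hence
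\[
N\le\binom s2+m-\tau,
\]
where $\tau$ is the number of faces with $j_f\ge3$. If $s\ge3$, then $G$ is 4-connected, so every triangle induced by $S$ bounds a face and is counted by $\tau$. Three edges on three vertices form a triangle, and five or six edges on four vertices form two or four triangles. So for $s=2,3,4$ we obtain $N\le2,5,10$, while $2\kappa(s-1)\ge6,16,30$, respectively. In each case $3N\le2\kappa(s-1)$, and therefore $d(X)\ge2\kappa a=2\pi$.

Equality would require $(s,N)=(2,2)$ or $(s,N)=(4,10)$, with every face counted in $N$ being a triangle inside $S$. For $s=2$ there is no such triangle. For $s=4$ there are at most four, which gives $N\le8$. Hence $d(X)>2\pi$.
\end{proof}

The degree bound is sharp for $\kappa=2$, by Eppstein's 4-regular example~\cite{eppstein}. It is also sharp for $\kappa=3$. The 4-nested triangle graph, which is obtained by gluing three octahedra end to end, is maximal planar, has maximum degree six, and has no plane Lombardi drawing~\cite{lombardi}.

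\begin{corollary}
Every polyhedral graph of maximum degree at most $\Delta$ has a plane Lombardi drawing if and only if $\Delta\le5$. In particular, every regular polyhedral graph has one.
\end{corollary}

\section{Plane 2-Lombardi Drawings of Planar Graphs}\label{sec:two}

An edge made of two smoothly joined arcs is the same as an edge subdivided by a vertex with two angles $\pi$. We call such a vertex a \emph{joint}.

\begin{theorem}\label{thm:biarc}
Let $G$ be any plane multigraph without loops, and let $\alpha$ be any angle assignment. Then $G$ has a plane drawing with the same embedding and angles $\alpha$ in which every edge consists of two smoothly joined circular arcs. In particular, every planar graph has a plane smooth 2-Lombardi drawing.
\end{theorem}

\begin{proof}
Add vertices and edges until $G$ is biconnected and has at least three vertices. When a new edge enters a corner, divide its angle into two positive parts; give new vertices arbitrary angles. It suffices to draw this larger graph and delete the additions. Subdivide every edge by a joint. We check (A) and (B) for the resulting graph.

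Every face has at least two joints and at least two other vertices. The angle $\pi$ at a joint is therefore smaller than the sum of the other angles of the face. The angle at any other vertex is less than $2\pi$, while the joints alone contribute at least $2\pi$. So (A) holds.

Let the set $S$ of vertices in $X$ be nontrivial. If $X$ contains no face or all faces, then $d(X)$ equals $2\pi|S|$ or $2\pi|\bar S|$, which is at least $4\pi$. Otherwise, the edges with exactly one incident face in $X$ form a nonempty subgraph with even degrees, and this subgraph contains a cycle. Each vertex of the cycle is incident to a face in $X$ and to a face outside $X$, so it has a cut corner. The cycle passes through at least two joints, which contribute $\pi$ each, and through further vertices. Hence $d(X)>2\pi$, and Theorem~\ref{thm:main} applies.
\end{proof}

The counterexamples of the previous section show that two arcs cannot be replaced by one.

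\section{Plane Lombardi Drawings of Knots and Links}\label{sec:knots}

A \emph{prime diagram} is a 4-regular, 4-edge-connected plane multigraph with at least three vertices and no loops. Its faces are cycles, and two edges share at most one face. All its Lombardi angles are $\pi/2$, so (A) holds.

An \emph{alternating square} is a cycle $v_1v_2v_3v_4$ such that the two other edges at $v_1$ and at $v_3$ leave on one side of the cycle, and those at $v_2$ and at $v_4$ leave on the other side. Equivalently, one traverses it by turning left and right alternately. So every edge lies on at most two alternating squares, and all of them can be listed in linear time. No edge of such a square bounds a lens, since each of its two faces contains three vertices of the square.

\begin{lemma}\label{lem:square}
In a prime diagram, let $S=X\cap V$ be nontrivial and let $d(X)\le2\pi$. Then $d(X)=2\pi$, the edges leaving $S$ form an alternating square, and each of them has exactly one incident face in $X$.
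\end{lemma}

\begin{proof}
At least four edges leave $S$. On each side of such an edge, exactly one of the two corners at its ends is cut. A corner touches only two edges, and at most four corners are cut. So exactly four edges leave $S$, exactly four corners are cut, and each cut corner lies between two of these edges.

Passing alternately across these edges and around the cut corners, we obtain closed curves. The edges crossed by one curve form an edge cut, so there is only one curve. It crosses the edges in some order $e_1,\dots,e_4$, and the corner between $e_j$ and $e_{j+1}$ is at a vertex $v_j$.

No vertex is incident to three of the $e_j$, since moving it to the other side would leave a cut of at most two edges. Hence $v_1,\dots,v_4$ are distinct and form a cycle. The cut corners at $v_{j-1}$ and $v_j$ lie on opposite sides of $e_j$, so the cycle is an alternating square. Finally, one face of $e_j$ has its cut corner at the end in $S$, so it lies outside $X$. The other face has its cut corner at the end in $\bar S$, so it lies in $X$.
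\end{proof}

For $T\subseteq E$, let $G_T$ be obtained from $G$ by placing a joint on every edge of $T$.

\begin{theorem}\label{thm:knots}
Let $G$ be a prime diagram, and let $T$ be a set of edges none of which bounds a lens. Then $G_T$ has a Lombardi drawing that is a Gabriel drawing if and only if $T$ contains an edge of every alternating square.
\end{theorem}

\begin{proof}
Suppose that $T$ misses an alternating square. Let $X$ consist of the faces and vertices strictly on one side of it, together with the two vertices of the square whose other edges leave on that side. Then $X$ cuts exactly four right angles, and its vertex set is nontrivial. So (B) fails.

Now let $T$ meet every alternating square. A face with a joint has at least three right angles, so (A) holds in $G_T$. Let $X'$ be a set of nodes of the radial graph of $G_T$ whose vertex set is nontrivial. Let $X$ be obtained from $X'$ by removing the joints, and let $S=X\cap V$. Then $d(X')$ equals $d(X)$, computed in $G$, plus $\pi$ for every cut corner at a joint. Up to complement there are three cases.

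\medskip\noindent\textbf{Case 1.} $S$ is nontrivial in $V$. Either $d(X)>2\pi$, or Lemma~\ref{lem:square} gives $d(X)=2\pi$ and an alternating square. In the latter case, a joint on this square has a cut corner.

\medskip\noindent\textbf{Case 2.} $|S|=1$. Then $d(X)\ge2\pi$ and $X'$ contains a joint. Either this joint has a cut corner, or its faces belong to $X$. As they are not lenses, the latter implies $d(X)>2\pi$ by Property~\ref{prop:radial}.

\medskip\noindent\textbf{Case 3.} $S=\emptyset$. Then $X'$ contains two joints, which together touch at least three faces. Such a face contributes at least $\pi$ at a joint if it lies outside $X$, and at least $3\pi/2$ at other vertices if it lies in $X$.

\medskip
In all cases $d(X')>2\pi$, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:knots}
A prime diagram $G$ has a Lombardi drawing that is a Gabriel drawing if and only if it has no alternating square. This can be tested in linear time. A smallest set $T$ for which $G_T$ has such a drawing can be found in polynomial time.
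\end{corollary}

\begin{proof}
The first two claims are the case $T=\emptyset$. For the last, note that the necessity part of Theorem~\ref{thm:knots} holds for every $T$, and that a smallest set meeting all alternating squares contains no edge of a lens. Form a graph on the squares by joining two squares that share an edge, and take a maximum matching. Choose a shared edge for each matched pair and any edge for each unmatched square. This is optimal, because no edge lies on more than two squares.
\end{proof}

Write a diagram as the medial graph of a pair of dual plane graphs. The vertices $v_1,v_3$ of an alternating square correspond to parallel edges in one graph of the pair, and $v_2,v_4$ to parallel edges in the other. So for prime diagrams, Corollary~\ref{cor:knots} contains the theorem of Kindermann et al.~\cite{knots} that a plane Lombardi drawing exists when one of the two graphs is simple. They also showed that such drawings can be combined under knot sums. Hence every sum of prime diagrams without alternating squares has a plane Lombardi drawing.

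\section{Conclusion and Open Problems}

Gabriel drawings with circular arcs and prescribed angles are governed by a cut condition. It yields the exact degree threshold for Lombardi drawings of polyhedral graphs, and it shows that two arcs per edge suffice for all planar graphs.

The condition is not necessary for arc drawings in general. The standard diagrams of the knots $4_1$, $5_2$, and $6_1$ all contain an alternating square. The first two have no plane Lombardi drawing, but the third has one~\cite{knots}. For prime diagrams, what remains of the questions in~\cite{knots} is therefore the following.

\begin{question}
Which prime diagrams with alternating squares have a plane Lombardi drawing, and can they be recognized in polynomial time?
\end{question}

We also do not know whether Theorem~\ref{thm:degree} is sharp for higher connectivity.

\begin{question}
Is there a 4-connected planar graph of maximum degree eight, or a 5-connected one of maximum degree ten, without a plane Lombardi drawing?
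\end{question}

\end{document}
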